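\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\def\bbQ{{\mathbb Q}}
\def\bbZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\fkm{{\mathfrak m}}
\def\Sy{{\mathfrak S}}
\def\Our{{\mathcal O^{\mathrm{ur}}}}
\def\Gt{{\Gamma^{\mathrm t}}}
\def\Gh{{\widehat\Gamma}}
\def\Fr{{\mathrm{Fr}}}

\title{Splitting densities of Galois covers over local fields at wild primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a Chebotarev density theorem over local fields in which the residue characteristic may divide the order of the Galois group. For the quotient of a Cartan subalgebra by its Weyl group, at every pretty good prime, each splitting density is the same rational function of the size $q$ of the residue field as in the tame case. The substitution $q\mapsto 1/q$ exchanges the densities on the closed and open unit polydiscs. For finite Galois covers whose inertia groups are of this kind or are tame, we obtain the functional equation of G, Wei and Yin without resolution of singularities, over local fields of any characteristic.
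\end{abstract}
\maketitle

\section{Introduction}

Bhargava, Cremona, Fisher and Gajovi\'c \cite{BCFG} conjectured that the probability $\alpha$ that a monic polynomial over $\bbZ_p$ has a given splitting type is a rational function of $p$. They also conjectured that replacing $p$ by $1/p$ gives the corresponding probability $\beta$ for polynomials congruent to $x^n$. For split quadratics, for example,
\[
\alpha=\frac{p}{2(p+1)},\qquad \beta=\frac1{2(p+1)},
\]
and $p=2$ is no exception.

Yin \cite{Yin} proved rationality for tame types. G, Wei and Yin \cite{GWY} then explained the symmetry, for non-monic polynomials, as one case of a Chebotarev theorem for Galois covers $X\to Y$ over a $p$-adic field. Their theorem assumes that the quotients $X/H$ have resolutions with normal crossings over the ring of integers. At wild primes such resolutions are not known even for polynomials. The polynomial conjecture has since been proved at all primes \cite{Comp}, by a method that does not apply to other covers.

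We prove the Chebotarev theorem at wild primes for a large class of covers. Theorem \ref{thm:main} extends the conjecture of \cite{BCFG} from $\mathrm{GL}_n$ to every root datum, at every pretty good prime. The new wild cases include types $B_n,C_n,D_n$ with $3\le p\le n$, and $(E_6,5)$, $(E_7,5)$, $(E_7,7)$, $(E_8,7)$. Theorem \ref{thm:covers} gives the functional equation for finite Galois covers under a condition on the inertia groups alone. Some such condition is needed (Example \ref{ex:fail}). We do not construct the missing resolutions, and unlike \cite{GWY} we treat only finite covers and only the analogue of the splitting type, not the exact inertia group.

\subsection{Overview of proof}

Let a finite group $W$ act on a lattice $V$ with smooth quotient. We cut the $K$-points of $V/W$ into shells, according to the valuation $r$ of a lift $z\in V(\bar K)$. Suppose that $W$ fixes no nonzero vector modulo $p$. Then the leading term of $z$ has a proper stabilizer $W_x$. The Jacobian of $V/M\to V/W$ at $z$, suitably normalized, depends on a parabolic subgroup $M$ only through $M\cap W_x$. An alternating sum over $M$ therefore vanishes at every point of the shell. This expresses the integral over the shell through integrals for smaller groups. We never list the extensions of $K$ that occur, so wild ramification plays no role in this step.

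As an example, let $\Sy_3$ act on the plane $z_1+z_2+z_3=0$, with $p=2$ allowed, and integrate six times the indicator function of the split cubics. The alternating sum runs over $\Sy_3$, three copies of $\Sy_2$ and the trivial group. Using only the quadratic densities above, it gives
\[
\frac{3(q^3-1)}{q^2(q+1)}-\frac{2(q^2-1)}{q^2}
\]
for the shell $r=0$. Shells with $r\notin\bbZ$ contribute nothing, and raising $r$ by $1$ multiplies volumes by $q^{-5}$. Summing, we find the splitting probability
\[
\frac{q^5-q^4+q^3}{6(q+1)(q^4+q^3+q^2+q+1)},
\]
in agreement with \cite{BCFG}.

In general the proof has four steps.
\begin{enumerate}
\item When there is no fixed vector modulo $p$, we obtain the recurrence just described. It is compatible with $(q,r)\mapsto(1/q,-r)$.
\item The remaining factors of $W$ are symmetric groups $\Sy_n$ with $p\mid n$. They lead to twisted averages over polynomials.
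\item We show that these averages do not depend on $p$. They therefore inherit their symmetry from step (1) at a tame prime.
\item We sum the local densities over the special fibre of a cover and apply Poincar\'e duality.
\end{enumerate}

\subsection{Previous work}

\subsubsection*{Polynomials}
Tame rationality is due to Del Corso and Dvornicich \cite{DD} and, independently, to Yin \cite{Yin}. Shmueli \cite{Shm} treated unramified fields. The wild case is the subject of the companion \cite{Comp} to \cite{GWY}, and we claim no novelty for it. We need a twisted version with arbitrary radius, which we prove in Section \ref{sec:A} using the key polynomials of MacLane \cite{Mac}. That section may well overlap with \cite{Comp}.

\subsubsection*{Other groups}
Deducing a symmetry $q\mapsto1/q$ from Poincar\'e duality goes back to Denef and Meuser \cite{DM}. Step (4), and the use of M\"obius inversion over pairs consisting of a subgroup and a Frobenius coset, follow \cite{GWY}. Goresky, Kottwitz and MacPherson \cite{GKM} stratified the arcs of $\mathfrak t/W$ by root valuations when $|W|$ is invertible. Kedlaya \cite{Ked} asked the analogous uniformity question for mass formulas attached to Weyl groups. The cancellation in step (1) is Weisner's theorem \cite{Wei}.

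\section{Notation/Convention}

Throughout, $K$ is a nonarchimedean local field of either characteristic. It has ring of integers $\cO$, maximal ideal $\fkm$, uniformizer $t$, and residue field $k$ of size $q$ and characteristic $p$. We extend the valuation $v$, with $v(t)=1$, to $\bar K$ and fix compatible powers $t^r$ for $r\in\bbQ$. The ring of integers of the maximal unramified extension is $\Our$.

Let $\Gamma=\mathrm{Aut}(\bar K/K)$. Let $\Gt$ be its tame quotient, with inertia subgroup $I^{\mathrm t}$ and degree map $\deg:\Gt\to\widehat\bbZ$. The group $\Gt$ is generated by a generator $\tau$ of $I^{\mathrm t}$ and the Frobenius lift $\Fr$ fixing all $t^r$ with $r\in\bbZ_{(p)}$, and $\Fr\,\tau\,\Fr^{-1}=\tau^q$. Let $\iota$ be the automorphism that fixes $\Fr$ and inverts $\tau$. Let $\Gamma^{\mathrm t}_N$ be the largest quotient of $\Gt$ of exponent dividing $N$. For fixed $p$ it depends only on $q$ modulo the prime-to-$p$ part of $N$.

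Galois actions have open stabilizers. We use the following consequence of Hilbert's Theorem 90 and of the fact that $I^{\mathrm t}$ has order prime to $p$.
\begin{itemize}
\item[(T)] Consider finite free $\Our$-modules with a semilinear action of an open subgroup of $\Gt$. Equivariant surjections split equivariantly. Each such module has a basis $m_i$ for which $t^{-a_i}m_i$ is fixed, with $a_i\in\bbZ_{(p)}$.
\end{itemize}

Finally, $Q$ is an indeterminate, $\overline R(Q)=R(1/Q)$, and $\{a\}$ is the fractional part of $a$.

\section{Main Results}

Let $(\Lambda,\Phi,\Lambda^\vee,\Phi^\vee)$ be a root datum with Weyl group $W$. Following Herpel \cite{Her}, a prime $p$ is \emph{pretty good} if $\Lambda/\bbZ\Psi$ and $\Lambda^\vee/\bbZ\Psi^\vee$ have no $p$-torsion for every $\Psi\subset\Phi$. Such primes are good. Every prime is pretty good for $\mathrm{GL}_n$, and for a simple group the pretty good primes are the very good ones.

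For such $p$, put $\mathfrak t=\Lambda^\vee\otimes\cO$. Then $\mathfrak c=\mathfrak t/W$ is an affine space over $\cO$ with homogeneous coordinates. A point of $\mathfrak c(K)$ off the discriminant has a lift $z\in\mathfrak t(\bar K)$, and the rule $\theta_z(\gamma)\gamma(z)=z$ defines a homomorphism $\theta_z:\Gamma\to W$. The \emph{splitting type} of the point is the conjugacy class $\sigma$ of the pair $(P,gP)$, where $P$ is the smallest parabolic subgroup containing the image of inertia and $g$ is the image of a Frobenius lift.

For $\mathrm{GL}_n$, a factor with invariants $(e,f)$ contributes $\Sy_e^f$ to $P$, and $g$ permutes these $f$ copies cyclically. So this is the usual splitting type. Let $\alpha(\sigma,K)$ and $\beta(\sigma,K)$ be the probabilities of type $\sigma$ for Haar measure on $\mathfrak c(\cO)$ and on $\mathfrak c(\fkm)$.

\begin{theorem}\label{thm:main}
Fix a root datum. There are an integer $N$, none of whose prime factors is pretty good, and rational functions $R_{\sigma,u}\in\bbQ(Q)$ for $u\in(\bbZ/N)^\times$, with the following property. For every local field $K$ of pretty good residue characteristic,
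\[
\alpha(\sigma,K)=R_{\sigma,u}(q),\qquad \beta(\sigma,K)=R_{\sigma,u}(1/q),\qquad u=q\bmod N.
\]
\end{theorem}

For $\mathrm{GL}_n$ this forces $N=1$. In general we also have the following asymptotic.

\begin{theorem}\label{thm:large}
Let $\sigma=(P,gP)$, and let $z_\sigma$ be the order of the centralizer of $gP$ in $N_W(P)/P$. As $q\to\infty$ over fields of pretty good residue characteristic, $\alpha(\sigma,K)\sim q^{-\rk P}/z_\sigma$.
\end{theorem}

We turn to covers. Let $V$ be a finite free $\Our$-module, let $W\subset\mathrm{GL}(V)$ be finite, and put $\bar V=V\otimes\bar k$. A subgroup of $W$ is \emph{parabolic} if it is the stabilizer $W_x$ of some $x\in\bar V$. Intersections of parabolic subgroups are parabolic.

\begin{definition}
The pair $(V,W)$ is \emph{essential} if $W$ fixes no nonzero vector in $\bar V$ or in its dual. It is \emph{standard} if every parabolic subgroup $M$ satisfies two conditions.
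\begin{enumerate}
\item[(a)] $\Our[V]^M$ is a polynomial ring on homogeneous generators, called basic invariants.
\item[(b)] $(V,M)$ is a product of an essential pair, possibly zero, and of permutation pairs $((\Our)^{n_i},\Sy_{n_i})$.
\end{enumerate}
\end{definition}

If $p\nmid n_i$, the permutation pair is the product of a trivial pair and an essential one. So in (b) we always assume that $n_i=1$ or $p\mid n_i$. We call the factors with $p\mid n_i$ \emph{blocks}.

A parabolic subgroup of a standard group is standard. So is the essential factor in (b), by the Krull--Schmidt theorem. Condition (b) implies that $W$ acts faithfully on $\bar V$. Comparing degrees, the basic invariants of $M$ therefore reduce to generators of $\bar k[\bar V]^M$. When $p\nmid|W|$, every pair with smooth quotient is standard.

\begin{lemma}\label{lem:root}
If $p$ is pretty good, then $(\Lambda^\vee\otimes\Our,W)$ is standard, and its parabolic subgroups are the usual ones. The blocks of $W(\Psi)$ are the components of $\Psi$ of type $A_{n-1}$ with $p\mid n$.
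\end{lemma}
\begin{proof}
We use two results that hold because $p$ is not a torsion prime. By Steinberg \cite{Ste}, $W_x$ is generated by the reflections in the set $\Psi$ of roots vanishing on $x$. By Demazure \cite{Dem}, the invariants of $W(\Psi)$ over $\bbZ_{(p)}$ form a polynomial ring and commute with base change. This gives (a). Since $\Lambda/\bbZ\Psi$ has no $p$-torsion, $\Psi$ is a parabolic subsystem. Every parabolic subsystem occurs, since simple roots are independent modulo $p$.

A component of $\Psi$ whose Cartan determinant is prime to $p$ splits off, and its coroot lattice is essential. As $p$ is good, the other components have type $A_{n_i-1}$ with $p\mid n_i$. For each of them choose a vector on which its first simple root is $1$ and all other simple roots of $\Psi$ vanish. The orbits of these vectors define an equivariant map $j:\bigoplus(\Our)^{n_i}\to V$ that matches coroots. The dual construction gives $j':V\to\bigoplus(\Our)^{n_i}$.

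The map $j'j-1$ kills the vectors with coordinate sum zero on each block, and it takes values in the vectors that are constant on each block. Since $p\mid n_i$, its square vanishes modulo $p$. So $j'j$ is invertible and $V=\operatorname{im}j\oplus\ker j'$. The groups $\Sy_{n_i}$ act trivially on $\ker j'$, which proves (b).
\end{proof}

Let a finite group $G$ act on a smooth projective $\cO$-scheme $X$ of relative dimension $n$, and put $Y=X/G$. We call the cover \emph{standard} if, for every $x\in X(\bar k)$, some neighbourhood of $x$ in $X_{\Our}$ has a $G_x$-equivariant \'etale map to a standard pair $(V,G_x)$ that sends $x$ to $0$. Then $Y$ is smooth.

Every tame action with smooth quotient is standard. So is the action of $H\wr\Sy_n$ on $C^n$, at every $p$, where $C$ is a smooth projective curve and $H$ acts faithfully on it with stabilizers of order prime to $p$.

Let $L/K$ be finite. Give $Y(L)$ its canonical measure, with each residue disc of volume $1$. A point off the branch locus has a lift $z\in X(\bar L)$, with reduction $x$. We define its type $(P,gP)$ as before, using the parabolic subgroups of $G_x$ and conjugacy in $G$. Let $\rho(\sigma,L)$ be the volume of the points of type $\sigma$, and put $\sigma^{-1}=(P,g^{-1}P)$.

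\begin{theorem}\label{thm:covers}
Let $X\to Y$ be a standard cover.
\begin{enumerate}
\item $\rho(\sigma,L)$ depends on $L$ only through the residue degree $f$ of $L/K$. We write it as $\rho(\sigma,f)$.
\item On each residue class modulo some integer, $\rho(\sigma,f)$ is a finite sum of terms $c(q^f)\xi^f$. Here $\xi\in\overline\bbQ_\ell^\times$, and $c$ is a rational function whose finite poles are zero or roots of unity.
\item If these expressions are used to define $\rho(\sigma,f)$ for $f<0$, then
\[
\rho(\sigma^{-1},-f)=q^{-nf}\rho(\sigma,f).
\]
\end{enumerate}
\end{theorem}

The extension to negative $f$ does not depend on the chosen expressions, because distinct exponential functions are linearly independent.

\begin{example}\label{ex:fail}
It is not enough that $X$ and $Y$ be smooth and that the cover be separable modulo $p$. Let $\bbZ/2$ act on $\mathbb P^1_{\bbZ_2}$ by $x\mapsto1-x$, with quotient coordinate $x(1-x)$. The Jacobian is a unit on the affine line. At infinity, with $u=1/x$, it is a unit times $u(u-2)$. Over the unramified extension with residue field of size $Q$, the split points have volume
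\[
\rho(Q)=\frac12\Big(Q+\frac{Q-1}{Q^2(Q+1)}\Big),
\]
and $\rho(1/Q)\ne\rho(Q)/Q$.
\end{example}

\section{Recurrence Relations}

The induction passes through twisted forms, so we set these up first.

\begin{definition}
A \emph{datum} over $K$ is a tuple $\cD=(V,W,\Gh,S)$. Here $(V,W)$ is a standard pair. The group $\Gh$ is a profinite extension of $\Gt$ by $W$, and it acts semilinearly on $V$, extending the action of $W$. Finally, $S$ is a finite $\Gh$-set whose point stabilizers in $W$ are parabolic.

A \emph{Levi} is a closed subgroup $H\subset\Gh$ such that $HW=\Gh$ and $M_H=H\cap W$ is parabolic.
\end{definition}

There are finitely many Levis. Each gives a datum $\cD_H=(V,M_H,H,S)$, and a subscript $H$ marks the quantities attached to it. Let $\mu(H)=\mu(H,\Gh)$ be the M\"obius function of the poset of Levis.

Let $n$ be the rank of $V$. By (T) we may choose basic invariants $y_1,\dots,y_n$, of degrees $d_i$, such that $t^{-a_i}y_i$ is fixed by $\Gh$ for some $a_i\in\bbZ_{(p)}$. Put $Y=\prod_i t^{a_i}K$.

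The group $\Gh\times_{\Gt}\Gamma$ acts on $V\otimes K^{\mathrm{sep}}$. Outside a null set, the points of $Y$ are the free orbits $Wz$ that are stable under this action. The stabilizer of such a $z$ maps isomorphically onto $\Gamma$. Let $H_z$ be its image in $\Gh$, and put
\[
\nu(z)=\#S^{H_z}.
\]
For a Levi $H$, the orbit $M_Hz$ is a point of $Y_H$ exactly when $H\supset H_z$.

Let $v(z)$ be the least valuation of a coordinate of $z$. The $y_i$ have no common zero in $\bar V\setminus0$, so $v(z)=\min_i v(y_i(z))/d_i$. Thus $v(z)\ge r$ and $v(z)>r$ define polydiscs in $Y$. Let $E(r)$ and $E^\circ(r)$ be the Haar averages of $\nu$ over them. Multiplication by $t$ shows that both have period $1$ in $r\in\bbQ$. Put
\begin{gather*}
m(r)=\#\{i:d_ir\in a_i+\bbZ\},\qquad \varepsilon(r)=\sum_i\{a_i-d_ir\},\\
D(r)=E(r)-q^{-m(r)}E^\circ(r).
\end{gather*}
Then $D(r)$ is the integral of $\nu$ over the shell $v(z)=r$, for the probability measure on the closed polydisc.

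The \emph{dual} $\cD^*$ consists of the same objects, with the projection $\Gh\to\Gt$ composed with $\iota$. It has the same Levis and degrees, and each $a_i$ is negated. Hence
\begin{equation}\label{eq:dual}
m_H^*(-r)=m_H(r),\qquad \varepsilon^*_H(-r)=n-m_H(r)-\varepsilon_H(r).
\end{equation}

We also record the finite information on which our formulas depend. Choose a finite quotient $\cG$ of $\Gh$ into which $W$ injects. We require that the kernel lie in every Levi, that it act trivially on $S$, and that its part over $I^{\mathrm t}$ act trivially on $\bar V$. Let $\mathcal I\subset\cG$ be the image of the preimage of $I^{\mathrm t}$. A \emph{shape} of $\cD$ consists of:
\begin{itemize}
\item the groups $W\subset\mathcal I\subset\cG$ and the $\cG$-set $S$;
\item the $\mathcal I$-module $\bar V$;
\item the character $\mathcal I/W\to\bar k^\times$ giving the action on $t^{1/[\mathcal I:W]}$.
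\end{itemize}
A shape determines the Levis, their shapes, and all the functions $m_H$ and $\varepsilon_H$. It includes no choice of Frobenius element. If $\Gh\subset G\times\Gt$ with $G$ finite, we can take for $\cG$ the image in $G\times\Gamma^{\mathrm t}_N$ with $N$ sufficiently divisible. For the Levis it suffices that $|G|!$ divide $N$, since a subgroup of index at most $|G|$ then contains all $N$-th powers.

The following is the main recurrence.

\begin{prop}\label{prop:shell}
If $(V,W)$ is essential and $V\neq0$, then
\begin{equation}\label{eq:rec}
\sum_H\mu(H)\,|M_H|\,q^{\varepsilon(r)-\varepsilon_H(r)}D_H(r)=0,
\end{equation}
where $H$ runs over the Levis with $\varepsilon_H(r)\equiv\varepsilon(r)\pmod\bbZ$.
\end{prop}
\begin{proof}
For a parabolic subgroup $M$, let $J_M$ be the Jacobian determinant of its basic invariants. It is homogeneous of degree $N_M=\sum(d_i-1)$, where the $d_i$ are the degrees of $M$. For $z$ with $v(z)=r$, put
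\[
\eta_M(z)=v(J_M(z))-rN_M,
\]
and let $x\in\bar V\setminus0$ be the reduction of $t^{-r}z$. The map $V/(M\cap W_x)\to V/M$ is \'etale at the image of $x$. So the homogeneous polynomial $J_M/J_{M\cap W_x}$ is a unit at $x$, and
\begin{equation}\label{eq:eta}
\eta_M(z)=\eta_{M\cap W_x}(z).
\end{equation}

Let $\pi_H$ be the Haar probability measure on the closed polydisc of $Y_H$, and write $M=M_H$ and $\pi=\pi_{\Gh}$. In the basic invariants of $M$ we have $\pi_H=q^{\varepsilon_H(r)+r(N_M+n)}|dy|$. The map $Y_H\to Y$ has Jacobian $J_W/J_M$, so on the shell
\[
q^{\varepsilon(r)-\varepsilon_H(r)}\pi_H=q^{\eta_W-\eta_M}\pi
\]
locally near almost every point. The ratio $\pi_H/\pi$ is an integral power of $q$, since the map is defined over $K$. Thus the congruence on $H$ is equivalent to $\eta_M(z)\equiv\eta_W(z)\pmod\bbZ$.

A point of $Y_H$ is an orbit of size $|M|$. So the left side of \eqref{eq:rec} is the integral over the shell of $Y$ of
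\[
\sum_{z\text{ in the orbit}}\nu(z)\sum_{\substack{H\supset H_z\\ \eta_{M_H}(z)\equiv\eta_W(z)}}\mu(H)\,q^{\eta_W(z)-\eta_{M_H}(z)}.
\]
We show that the inner sum vanishes.

The Levis containing $H_z$ are closed under intersection, so they form a lattice. The group $H_z$ preserves the line through $x$, and hence normalizes $W_x$. The subgroup $H_z\cap W$ is the image of wild inertia. It fixes $x$, because wild inertia preserves leading terms. Thus $H'=W_xH_z$ is a Levi with $M_{H'}=W_x$. It is proper because $W$ fixes no nonzero vector.

By \eqref{eq:eta}, both the congruence and the power of $q$ depend only on $H\cap H'$. For each $B\subset H'$ in the lattice,
\[
\sum_{H\cap H'\supset B}\mu(H)=\sum_{H\supset B}\mu(H)=0,
\]
since $B\ne\Gh$. Descending induction on $B$ gives $\sum_{H\cap H'=B}\mu(H)=0$, and this completes the proof.
\end{proof}

The blocks lead to the following averages. Let $\Gt$ act on a finite set $C$ of colours. Let $G_C$ and $I_C$ be the images of $\Gt$ and $I^{\mathrm t}$ in the permutation group of $C$. Fix invariant multiplicities $(n_c)_{c\in C}$ with sum $n$. For a separable monic polynomial of degree $n$, count the $\Gamma$-equivariant maps from its roots to $C$ with fibre sizes $n_c$. Let $A(r)$ and $A^\circ(r)$ be the averages of this count over the polynomials whose roots have valuation $\ge r$ and $>r$.

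\begin{prop}\label{prop:A}
$A(r)$ and $A^\circ(r)$ are the values at $q$ of rational functions that depend only on $r\bmod\bbZ$ and on $(C,G_C,I_C,(n_c))$. In particular, these functions do not depend on $p$. Their finite poles are zero or roots of unity.
\end{prop}

We prove this in Section \ref{sec:A}, independently of the intervening sections.

The function $\nu$ is additive over the $\Gh$-orbits in $S$, and an orbit on which $W$ is not transitive contributes zero. So we may assume that $W$ is transitive on $S$.

\begin{prop}\label{prop:prod}
Suppose that $W$ is transitive on $S$. There are an essential datum $\cD^e$ with $|W^e|\le|W|$, tame extensions $K_i/K$ with ramification indices $e_i$, colour sets $C_i$ over $K_i$, and $b_i\in\bbQ$, such that
\[
E(r)=E^e(r)\prod_iA_i\big(e_i(r-b_i)\big),
\]
and likewise for $E^\circ$. Here $A_i$ is formed over $K_i$. There are no factors $A_i$ if $p\nmid|W|$.

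The shape of $\cD$ determines the shape of $\cD^e$, the ramification indices and residue degrees of the $K_i$, the classes $e_ib_i\bmod\bbZ$, and the colour data. Passing to $\cD^*$ dualizes $\cD^e$, negates the $b_i$, and preserves the rest.
\end{prop}
\begin{proof}
Write $V=V^e\oplus V'$ and $W=W^e\times W'$ as in (b), with $V^e$ essential. There are no nonzero $W$-maps between $V^e$ and $V'$ in either direction. Each block is indecomposable and has a fixed vector. By Krull--Schmidt, $\Gh$ preserves the two summands and permutes the subgroups $\Sy_{n_i}$. Put $\cD^e=(V^e,W^e,\Gh/W',W'\backslash S)$.

A parabolic subgroup of $W$ is a product of parabolic subgroups of the factors. So $S=(W'\backslash S)\times\prod S_i$, where $S_i$ is the quotient of $\Sy_{n_i}$ by a Young subgroup. We discard the blocks for which $S_i$ is a point.

The group $\Gh$ acts on the letters of the remaining blocks. For $n_i\ge3$ this is because conjugation preserves reflections, hence transpositions, and so permutes the stabilizers of letters. For $n_i=2$ we take the two elements of $S_i$ as the letters.

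The set $S_i$ is the set of colourings of the letters by a set $C_i$, with prescribed multiplicities. Its $\Sy_{n_i}$-automorphisms are the permutations of $C_i$ that preserve multiplicities. Hence the stabilizer $\Gh_i$ of the block acts on $S_i$ through its action on the letters and an action of $\Gh_i/W$ on $C_i$. Let $K_i$ be the fixed field of $\Gh_i/W$.

Choose one letter $\omega$ in each $\Gh$-orbit, say in block $i$. The linear forms on $V'$ fixed by $W_\omega$ are spanned by the coordinate $z_\omega$ and the $W$-invariant forms. By (T), there is a form
\[
\lambda_\omega=t^{-b_i}(\text{unit}\cdot z_\omega+\text{invariant form})
\]
fixed by the stabilizer of $\omega$ in $\Gh$. Transport it by $\Gh$ to the other letters. Replacing each $z_\omega$ by $t^{b_i}\lambda_\omega$ defines a $W$-endomorphism of $V'$. It is invertible, because $p\mid n_i$ implies that modulo $\fkm$ it multiplies the sum of the coordinates of each block by a unit.

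Thus the elementary symmetric functions of the $t^{b_i}\lambda_\omega$ in each block, together with the basic invariants of $W^e$, are part of a system of basic invariants of $W$. Take one block from each orbit and put $f_i(T)=\prod_\omega(T-\lambda_\omega(z))\in K_i[T]$. On the polydisc $v(z)\ge r$, the $f_i$ and the image of $z$ in $V^e/W^e$ are independent and Haar distributed, subject to the roots of $f_i$ having valuation at least $r-b_i$. The same holds with strict inequalities.

The action of $H_z$ on letters is the Galois action on roots. So $\nu(z)$ is the product of $\nu^e(z)$ and the numbers of equivariant colourings of the $f_i$. This proves the formula.

The class of $e_ib_i$ is given by the inertia character on the forms fixed by $W_\omega$ modulo the invariant forms. The other ingredients come from the action of $\cG$ on $W$ and $S$, and from $\bar V^e$. The last assertions follow.
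\end{proof}

\section{Proof of Main Result}

\begin{theorem}\label{thm:data}
For each shape and each $r\in\bbQ$ there are $R(r),R^\circ(r)\in\bbQ(Q)$, whose finite poles are zero or roots of unity, such that $E(r)$ and $E^\circ(r)$ are their values at $q$ for every datum of that shape. They satisfy
\begin{equation}\label{eq:sym}
\overline{R(r)}=R^{*\circ}(-r),\qquad\overline{R^\circ(r)}=R^*(-r).
\end{equation}
\end{theorem}
\begin{proof}
We induct on $|W|$, treating essential data first at each order. If $V=0$, then $\nu$ is constant.

\emph{Rationality.} Let $\cD$ be essential with $V\ne0$. Call $r$ a jump if $m(r)>0$. Equation \eqref{eq:rec} expresses $D(r)$ through the proper Levis, with integral powers of $q$. If $r<r'$ are consecutive jumps, then $E^\circ(r)=E(r')$, so
\[
E(r)=D(r)+q^{-m(r)}E(r').
\]
The sum of $m(r)$ over one period is $\sum d_i>0$. By periodicity we can solve for $E(r)$, dividing only by $1-q^{-\sum d_i}$. We define $R$ and $R^\circ$ by these equations, with $Q$ in place of $q$. For other data we define them by Propositions \ref{prop:prod} and \ref{prop:A}.

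\emph{Symmetry, essential case.} We now regard $D(r)$ as the rational function $R(r)-Q^{-m(r)}R^\circ(r)$. By induction, every proper Levi satisfies
\[
\overline{D_H(r)}=-Q^{m_H(r)}D^*_H(-r).
\]
By \eqref{eq:dual}, the same Levis occur in \eqref{eq:rec} for $(\cD,r)$ and for $(\cD^*,-r)$, and
\[
\varepsilon^*(-r)-\varepsilon_H^*(-r)=\varepsilon_H(r)+m_H(r)-\varepsilon(r)-m(r).
\]
Substituting $1/Q$ in the recurrence gives $\overline{D(r)}=-Q^{m(r)}D^*(-r)$ at each jump. Put
\[
\delta(r)=\overline{R(r)}-R^{*\circ}(-r),\qquad\delta^\circ(r)=\overline{R^\circ(r)}-R^*(-r).
\]
We have shown that $\delta(r)=Q^{m(r)}\delta^\circ(r)$. For consecutive jumps we also have $\delta^\circ(r)=\delta(r')$. Going around one period gives $\delta(r)=Q^{\sum d_i}\delta(r)$, so $\delta=\delta^\circ=0$.

\emph{Symmetry, general case.} By Proposition \ref{prop:prod}, it suffices to know that
\begin{equation}\label{eq:Asym}
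\overline{A(r)}=A^\circ(-r)
\end{equation}
for the rational functions of Proposition \ref{prop:A}. When $p\nmid|W|$ no factor $A_i$ ever occurs, so the induction is already complete for such data. We use this case to prove \eqref{eq:Asym}.

Given colour data coming from some local field, suppose that Frobenius acts on $I_C$ by the $u$-th power. Choose a large prime $\ell\equiv u\pmod{|I_C|}$. The tame Galois group of $\mathbb F_\ell((t))$ then surjects onto $G_C$ with inertia image $I_C$. Over this field take $V=(\Our)^n$, $W=\Sy_n$ and $\Gh=\Sy_n\times\Gt$, and let $S$ be the set of colourings.

This datum has $E=A$ and $E^\circ=A^\circ$. So does its dual, because $\iota$ does not change $(G_C,I_C)$. The same shape occurs over $\mathbb F_{\ell^f}((t))$ for infinitely many $f$. Therefore $R=R^*=A$ and $R^\circ=R^{*\circ}=A^\circ$ as rational functions. Since $\ell\nmid n!$, equation \eqref{eq:sym} holds for this datum and gives \eqref{eq:Asym}.
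\end{proof}

Suppose that $W$ lies in a finite group $G$, that $g\in G$ normalizes $W$, and that
\begin{equation}\label{eq:unr}
\Gh=\{(h,\gamma)\in G\times\Gt:h\in g^{\deg\gamma}W\},
\end{equation}
with $1\times I^{\mathrm t}$ acting trivially on $V$. Call a Levi \emph{unramified} if it contains $1\times I^{\mathrm t}$. Unramified Levis correspond to pairs $(P,g'P)$, where $P$ is parabolic and $g'\in gW$ normalizes $P$. The type of $z$ is the conjugacy class of the smallest unramified Levi containing $H_z$.

\begin{cor}\label{cor:unr}
In this situation, the probabilities of a given type on $v(z)\ge0$ and on $v(z)>0$ are $R(q)$ and $R(1/q)$, for a rational function $R$ that depends only on the type and the shape.
\end{cor}
\begin{proof}
Take $S=\Gh/H$ with $H$ unramified. Then $\nu(z)$ is the number of cosets fixed by the smallest unramified Levi containing $H_z$. As $H$ varies, these functions are related to the indicator functions of the types by a triangular rational matrix with nonzero diagonal, independent of $q$. The automorphism $1\times\iota$ identifies each of these data with its dual. Now apply Theorem \ref{thm:data} at $r=0$.
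\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N_1$ be a multiple of $|W|!$ and of the finitely many primes that are not pretty good. Apply Lemma \ref{lem:root} and Corollary \ref{cor:unr} to $\Gh=W\times\Gt$. We get $\alpha(\sigma,K)=R(q)$ and $\beta(\sigma,K)=R(1/q)$, where $R$ depends only on $\sigma$, the residue characteristic, and $q\bmod N_1$. It remains to compare different residue characteristics.

Fix a pretty good prime $p$, and let $N'$ be the prime-to-$p$ part of $N_1$. We claim that, among fields whose residue characteristic is either $p$ or a prime $\ell\nmid N_1$, the function $R$ depends only on $q\bmod N'$.

Let $\Pi$ be the pro-$p$ part of $I^{\mathrm t}$, which is trivial in residue characteristic $p$. The group $\Gamma^{\mathrm t}_{N_1}/\Pi$ depends only on $q\bmod N'$. Normalize $\tau$ to act on $t^{1/N'}$ by a reduction of $e^{2\pi i/N'}$. The data that occur in residue characteristic $p$ come from extensions of this finite group by the Weyl group of a subsystem $\Psi$, acting on an integral lattice and on a finite set. They can therefore be realized over all the fields in question. We show that the same recursion computes their averages in residue characteristic $\ell$.

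For the product step, use the blocks at $p$, namely the components $A_{n-1}$ with $p\mid n$. Adding or removing summands on which the Weyl group acts trivially does not change the averages. So in residue characteristic $\ell$ we may replace the coroot lattice of each block by the permutation lattice, twisted by the sign of the diagram automorphism. The formula of Proposition \ref{prop:prod} then holds with the same $e_i$, $b_i$, residue degrees and colour data. Proposition \ref{prop:A} gives the same factors $A_i$.

For the essential step, suppose that the datum is essential modulo $p$. Regard $\Pi$ as a normal subgroup of $\Gh$ acting trivially on $V$ and $S$. We show that \eqref{eq:rec} holds for the poset of Levis containing $\Pi$. In the proof of Proposition \ref{prop:shell}, all we need is a proper Levi $H'$ containing $W_x$, $H_z$ and $\Pi$.

The group $H_z\Pi\cap W$ is a cyclic $p$-group $\langle w\rangle$, and $wx=\zeta x$ with $\zeta$ of $p$-power order. Since $\ell\nmid|W|$, there is a nonzero vector in characteristic zero that is fixed by $W_x$ and is an eigenvector of $w$ with eigenvalue of $p$-power order. Scale it to be primitive at a prime above $p$. Its reduction is nonzero and is fixed by both $W_x$ and $w$. So the smallest parabolic subgroup $M'$ containing $W_x$ and $w$ is proper, and $H'=M'H_z\Pi$ has the required properties.

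The Levis containing $\Pi$ form the same poset in both characteristics. Their $d_i$ and $a_i\bmod\bbZ$ also agree, since they can be read from the action of $\tau$ on the invariants in characteristic zero. So the recursions coincide. In residue characteristic $\ell$, the resulting rational function agrees with $R$ at infinitely many powers of $\ell$, and hence equals it. This proves the claim.

Taking $p\nmid N_1$ shows that, for residue characteristics not dividing $N_1$, we have $R=R_{\sigma,u}$ with $u=q\bmod N_1$. Now take each pretty good $p\mid N_1$ in turn. The claim shows that $R_{\sigma,u}$ does not depend on the $p$-component of $u$, and that it is also valid in residue characteristic $p$. We take for $N$ the largest divisor of $N_1$ with no pretty good prime factor.
\end{proof}

\section{Proof of Theorem \ref{thm:covers}}

A \emph{stratum} is a connected component $Z$ of a fixed locus $X_{\bar k}^M$ whose generic stabilizer is exactly $M$. The local models show three things. Strata are smooth and projective. The strata through $x$ correspond to the parabolic subgroups of $G_x$. The $M$-module $T_xX_{\bar k}$ is locally constant, hence constant, along $Z$.

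Let $F$ be the $q$-power Frobenius of $X_{\bar k}$. Let $\mathcal L_f$ be the set of pairs $\lambda=(Z,gM)$ with $gF^f(Z)=Z$, and let $Z^\lambda$ be the set of fixed points of $gF^f$ on $Z$. Write $\lambda'\le\lambda$ if $Z'\supset Z$ and $g'M'\subset gM$. A point $x$ whose $G$-orbit is $F^f$-stable determines a pair $\lambda(x)$ with $M=G_x$. We have $x\in Z^{\lambda'}$ exactly when $\lambda'\le\lambda(x)$.

We first linearize at such a point $x$. Let $\Gh$ be given by \eqref{eq:unr} over $L$, with $W=M$. It acts on the completed local ring at $x$ over a sufficiently large finite unramified extension $\cO'$ of $\cO_L$. The scheme $X^M$ is smooth, so Hensel's lemma gives a $\Gh$-stable section of $X^M$ through $x$. Let $\mathfrak a$ be its ideal.

The local model, after a translation, gives an $M$-equivariant splitting of $\mathfrak a\to\mathfrak a/\mathfrak a^2$. Averaging against an element of $\cO'$ of trace $1$ makes this splitting $\Gh$-equivariant. So the residue disc of $Y$ below $x$ is the polydisc $v(z)>0$ of a datum as in Corollary \ref{cor:unr}, with its Haar measure.

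The shape of this datum depends only on $\lambda$ and on $f$ modulo an integer $N$. We choose $N$ so that $F^N$ also preserves every stratum. Each $\lambda\in\mathcal L_f$ then has $Z^\lambda\neq\emptyset$ for all large $f$ in its class, so its shape occurs for infinitely many $f$. By Corollary \ref{cor:unr}, the probability of type $\sigma$ is $a_\lambda(q^f)$ on the open polydisc and $\overline{a_\lambda}(q^f)$ on the closed one, for a rational function $a_\lambda$.

Define $c_\lambda\in\bbQ(Q)$ recursively by
\begin{equation}\label{eq:c}
|M|\,a_\lambda=\sum_{\lambda'\le\lambda}c_{\lambda'}.
\end{equation}
The residue discs of $Y(L)$ correspond to the $F^f$-stable $G$-orbits in $X(\bar k)$. Summing over them gives
\begin{equation}\label{eq:rho}
\rho(\sigma,L)=\frac1{|G|}\sum_x|G_x|\,a_{\lambda(x)}(q^f)=\frac1{|G|}\sum_{\lambda\in\mathcal L_f}c_\lambda(q^f)\,\#Z^\lambda.
\end{equation}
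This proves (1). The Lefschetz trace formula for $\#Z^\lambda$ gives (2).

Now apply the same decomposition into residue discs to the closed polydisc of the datum of $\lambda$. Its strata are the linear spaces $\bar V^{M'}$ for $\lambda'\le\lambda$. Each has $(q^f)^{\dim Z'}$ rational points and carries the shape of $\lambda'$. The resulting identity holds for infinitely many $f$, so
\[
|M|\,\overline{a_\lambda}=\sum_{\lambda'\le\lambda}Q^{\dim Z'-n}c_{\lambda'}.
\]
Comparing with \eqref{eq:c} and inducting on $\lambda$, we obtain
\begin{equation}\label{eq:csym}
\overline{c_\lambda}=Q^{\dim Z-n}c_\lambda.
\end{equation}

The map $(Z,gM)\mapsto(Z,g^{-1}M)$ is a bijection from $\mathcal L_f$ to $\mathcal L_{-f}$. Inverting Frobenius identifies the corresponding shapes and replaces $\sigma$ by $\sigma^{-1}$. So the two pairs have the same function $c_\lambda$.

In the expression for $\rho(\sigma^{-1},-f)$, the count $\#Z^\lambda$ is replaced by the alternating trace of the inverse of $(gF^f)^*$ on $H^*(Z,\bbQ_\ell)$. By Poincar\'e duality this trace is $q^{-f\dim Z}\#Z^\lambda$. Together with \eqref{eq:rho} and \eqref{eq:csym}, this proves (3). \qed

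\section{Computation of $A(r)$}\label{sec:A}

We prove Proposition \ref{prop:A}. Since $A(r)=A^\circ(r')$ for $r'$ slightly less than $r$, it suffices to treat $A^\circ$.

For a finite extension $L/K$, let $\gr L=k_L[\pi^{\pm1}]$ be the graded ring of the valuation, and put $q_L=\#k_L$. The group $\Gt$ is the group of graded automorphisms of $\gr\bar K$ over $\gr K$. The image $\Gamma_L^{\mathrm t}$ of $\mathrm{Aut}(\bar K/L)$ in it is the subgroup fixing $\gr L$. Let $G_L$ and $I_L$ be the images in $G_C$ of $\Gamma^{\mathrm t}_L$ and of its inertia subgroup.

Introduce a variable $u_o$ for each $G_C$-orbit $o$ in $C$, and put
\[
w(L)=\sum_{c\in C^{G_L}}u_{G_Cc}^{[L:K]},\qquad w(f)=\prod_iw(L_i)\quad\text{when }K[x]/f=\prod_i L_i.
\]
The number of equivariant colourings of the roots of $f$, with given multiplicities, is a coefficient of $w(f)$.

\subsection*{Key pairs}
Let $\phi\in K[x]$ be monic and irreducible of degree $d$, with root $\xi$, and put $L=K(\xi)$. Call $(\phi,r)$ a \emph{key pair} if, whenever $a,b$ have degree less than $d$, the quotient $h$ of $ab$ by $\phi$ satisfies
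\[
v(h(\xi))+r\ge v(a(\xi)b(\xi)).
\]
For example, $(x,r)$ is always a key pair. We write $\phi$-adic expansions with coefficients $c_j$ of degree less than $d$. Put
\[
\cP_n(\phi,r)=\Big\{\phi^n+\sum_{j<n}c_j\phi^j: v(c_j(\xi))>(n-j)r\Big\},
\]
and let $\mathcal E_n(\phi,r)$ be the Haar average of $w$ over this set.

We prove by induction on $n$ that the coefficients of $\mathcal E_n(\phi,r)$ are values at $q_L$ of rational functions, with poles as in the proposition, that depend only on $n$, $d$, the conjugacy class of $(G_L,I_L)$, and $e(L/K)r\bmod\bbZ$. The case $\phi=x$ is the proposition.

For $s>r$, define $v_s(\sum c_j\phi^j)=\min_j(v(c_j(\xi))+js)$. The key pair condition shows that $v_s$ is a valuation with graded ring $(\gr L)[T]$, where $T$ is the initial form of $\phi$.

Let $\psi\in(\gr L)[T]$ be monic, homogeneous and irreducible, of degree $d'$ in $T$. Let $\phi'$ be any monic lift of degree $dd'$. A nonzero form of $T$-degree less than $d'$ is not divisible by $\psi$. So a division with remainder $a=h\phi'+c$ satisfies
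\begin{equation}\label{eq:div}
v_s(a)=\min\big(v_s(h)+d's,\ v_s(c)\big).
\end{equation}
Hence $v_s$, applied to remainders, filters $K[x]/\phi'$ with graded ring $(\gr L)[T]/\psi$. This graded ring is a domain. It follows that $L'=K[x]/\phi'$ is a field, that the filtration is its valuation, and that $\gr L'=(\gr L)[T]/\psi$.

By \eqref{eq:div}, $(\phi',d's)$ is a key pair. Moreover, $\cP_{n'}(\phi',d's)$ is the set of monic polynomials of degree $n'dd'$ with initial form $\psi^{n'}$.

Each element of $\cP_1(\phi,r)$ is a lift of $T$ for $s$ close to $r$. So it is irreducible with graded field $\gr L$, and $\mathcal E_1(\phi,r)=w(L)$. This settles $n=1$.

\subsection*{The recurrence}
Let $n\ge2$. Let $s>r$ be least such that $js\in v(L^\times)$ for some $1\le j\le n$, and let $m\le n$ be the order of $s$ modulo $v(L^\times)$. The initial form of a random element of $\cP_n(\phi,r)$ is uniformly distributed over the $q_L^{\lfloor n/m\rfloor}$ monic homogeneous polynomials of degree $n$ in $T$.

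Factor one of these as $\prod\psi_i^{n_i}$, where $\psi_i$ has degree $d_i$ and lift $\phi_i$. By coprimality, the map
\[
(h_i)\mapsto\sum_ih_i\prod_{j\ne i}\psi_j^{n_j},\qquad\deg_Th_i<n_id_i,
\]
is a graded bijection onto the polynomials of $T$-degree less than $n$. We apply this successively along the discrete filtration $v_s$. It shows that multiplication is a bijection from $\prod_i\cP_{n_i}(\phi_i,d_is)$ to the set of monic polynomials of degree $nd$ with the given initial form. It is also a bijection modulo each step of the filtration, so it preserves the probability measures. Therefore
\begin{equation}\label{eq:mac}
\mathcal E_n(\phi,r)=q_L^{-\lfloor n/m\rfloor}\sum_{\prod\psi_i^{n_i}}\ \prod_i\mathcal E_{n_i}(\phi_i,d_is).
\end{equation}
If $\psi_i=T$, we take $\phi_i=\phi$. Otherwise $d_is\in v(L^\times)$, so the class of the new radius is zero.

\subsection*{Counting the factors}
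Write $\pi^a$ for a generator of $\gr L$ in degree $ms$. The irreducibles $\psi\ne T$ correspond to the $\Gamma^{\mathrm t}_L$-orbits of nonzero $y\in\gr_s\bar K$. Equivalently, they correspond to the Frobenius orbits of $y^m/\pi^a\in\bar k^\times$. If the latter orbit has size $\delta$, then $\psi$ has degree $m\delta$ and $q_{L'}=q_L^\delta$. The group $\Gamma^{\mathrm t}_{L'}$ is the stabilizer of $y$. All this holds whether or not $p$ divides $m$.

Put $m_0=\gcd(m,|I_L|)$ and $y_0=y^{m/m_0}$. Let $\mathbb G=G_L\times_{G_L/I_L}\widehat\bbZ$ be the image of $\Gamma^{\mathrm t}_L$ in $G_L\times\widehat\bbZ$. Up to an automorphism of $\widehat\bbZ$, it depends only on $(G_L,I_L)$. The line containing $y_0$ has an inertia character of order $m_0$, so $\Gamma^{\mathrm t}_L$ acts on it through $\mathbb G$.

The orbits of $y$ and of $y_0$ correspond bijectively. Their stabilizers have the same image in $\mathbb G$. Indeed, one contains the other, both map onto $\delta\widehat\bbZ$, and both contain $I_L^m=I_L^{m_0}$, which is the inertia part of the larger.

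Let $U\subset\mathbb G$ be a closed subgroup with $U\cap I_L=I_L^{m_0}$ and with image $\delta\widehat\bbZ$. By Hilbert's Theorem 90, $U$ fixes exactly $q_L^\delta-1$ nonzero elements of the line. M\"obius inversion over these subgroups counts the elements with each exact stabilizer. So the number of $\psi$ with given $\delta$ and given conjugacy class of $(G_{L'},I_{L'})$ is a polynomial in $q_L$ that depends only on these data, on $m$, and on $(G_L,I_L)$.

By induction, the sum of the terms of \eqref{eq:mac} with all $n_i<n$ is now a rational function of the required kind. The other terms have initial form $\psi^n$ with $\psi$ linear. There is one such term if $m>1$, and there are $q_L$ if $m=1$. Each involves a key pair with the same $d$ and the same graded field as $\phi$, at radius $s$. Their total weight is $q_L^{-\lfloor n/m\rfloor}$ or $q_L^{1-n}$ respectively, and so is at most $1/q_L$.

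Iterate \eqref{eq:mac} on these terms. The remainder tends to zero because the coefficients of $w$ are bounded. The weights and the lower terms are periodic in $s$ modulo $v(L^\times)$. So the result is a geometric series, whose sum is a rational function of the required kind. \qed

\section{Large $q$ limit}

\begin{proof}[Proof of Theorem \ref{thm:large}]
By Theorem \ref{thm:main} we may assume that $p$ is large. Let $n$ be the rank of $\mathfrak t$, and split $\mathfrak c(\cO)$ into residue discs. The number of discs whose stabilizer and Frobenius coset form a pair of type $\sigma$ is asymptotic to $q^{n-\rk P}/z_\sigma$. Any other disc containing points of type $\sigma$ has a stabilizer of larger rank, and there are $O(q^{n-\rk P-1})$ such discs. It remains to show that type $\sigma$ has probability tending to $1$ on a disc of the first kind.

Let $P_j$ be the irreducible components of $P$, with Coxeter numbers $h_j$, and let $z_j$ be the corresponding components of $z$. With probability tending to $1$, the basic invariant of degree $h_j$ of each $P_j$ has valuation exactly $1$. Then $v(z_j)=1/h_j$.

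If the type of $z$ were smaller, the inertia group would lie in a proper parabolic subgroup of $P$, with proper image in some $P_j$. The basic invariants of that image would take values in $\fkm\Our$ at $z_j$. Their degrees are less than $h_j$, so $v(z_j)>1/h_j$, a contradiction.
\end{proof}

For $\mathrm{GL}_n$ we have $\rk P=\sum(e_i-1)f_i$, and $z_\sigma$ is $\prod f_i$ times the number of permutations of equal factors. This is the asymptotic found in \cite{Yin}.

\section{Future work}

Proposition \ref{prop:shell} uses condition (a) and the absence of fixed vectors, but not condition (b). To enlarge the class of standard covers, one therefore only needs to understand further groups whose fixed vectors do not split off. It would be interesting to know whether Theorem \ref{thm:covers} holds whenever $X$, $Y$ and the fixed loci of all stabilizers are smooth.

We have not decided whether the dependence on $q\bmod N$ in Theorem \ref{thm:main} really occurs. One can also replace Haar measure on $\mathfrak c(\cO)$ by Haar measure on the Lie algebra or the group; for $\mathrm{GL}_n$ this variant is considered in \cite{LS}. Our recurrence does not apply to it as it stands.

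\end{document}
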